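# A short proof of the asymptotic sampling formulae for Λ-coalescents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki, Berestycki and Limic found the asymptotic number of segregating sites and of alleles for a Λ-coalescent that comes down from infinity. Their limit holds in probability in general, and almost surely under regular variation. We give a short proof from the transition rates, using Dynkin's formula for a finite Markov chain and the Borel–Cantelli lemma. It does not use the speed of coming down from infinity. It gives almost sure convergence for every Λ-coalescent that comes down from infinity.

## 1. Introduction

### Setting

Let Λ be a measure on $[0,1]$ with total mass $\lambda\in(0,\infty)$. In the Λ-coalescent [13, 14], when there are $b$ lineages, any given $k\ge2$ of them merge at rate $\int x^{k-2}(1-x)^{b-k}\Lambda(dx)$.

Let $T_n$ be the genealogical tree of the individuals $1,\dots,n$, up to their most recent common ancestor. These trees increase with $n$. Mutations fall on $T=\bigcup_nT_n$ as a Poisson process of rate $\theta>0$ per unit length. Two individuals have the same *allele* if the path between them carries no mutation. Define:

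- $S_n$, the number of mutations on $T_n$ (the segregating sites);
- $A_n$, the number of alleles among $1,\dots,n$;
- $M_{k,n}$ and $F_{k,n}$, the numbers of these mutations and alleles, respectively, that are carried by exactly $k$ of the $n$ individuals.

Put
$$\psi(q)=\int_{[0,1]}(e^{-qx}-1+qx)\,x^{-2}\,\Lambda(dx),$$
with integrands extended to $x=0$ by continuity. *Grey's condition*, the criterion for coming down from infinity, is
$$\int_1^\infty\frac{dq}{\psi(q)}<\infty. \tag{G}$$
A special case is *strong regular variation*:
$$\Lambda\text{ has a density asymptotic to }Ax^{1-\alpha}\text{ as }x\to0,\qquad A>0,\quad 1<\alpha<2. \tag{RV}$$
In that case we write
$$\gamma=2-\alpha,\qquad B=\frac{\alpha(\alpha-1)}{A\,\Gamma(2-\alpha)\,(2-\alpha)}.$$

**Theorem 1.** *Let $X_n$ be $S_n$ or $A_n$. Under (G),*
$$\frac{X_n}{\int_1^n q\,\psi(q)^{-1}\,dq}\longrightarrow\theta\qquad\text{almost surely and in }L^1.$$
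*In particular, under (RV), $X_n\sim\theta Bn^{2-\alpha}$ almost surely. The convergence in $L^1$ needs only $\psi(q)/q\to\infty$, that is, the absence of dust.*

**Theorem 2.** *Assume (RV), and let $X_{k,n}$ be $M_{k,n}$ or $F_{k,n}$. For every $k\ge1$, almost surely,*
$$\frac{X_{k,n}}{n^{2-\alpha}}\longrightarrow\theta B\,\frac{(2-\alpha)\,\Gamma(k+\alpha-2)}{k!\,\Gamma(\alpha-1)}.$$
*The ranked allele frequencies $P_1\ge P_2\ge\cdots$ satisfy, almost surely,*
$$P_j\sim\Big(\frac{\theta B}{\Gamma(\alpha-1)}\Big)^{1/(2-\alpha)}j^{-1/(2-\alpha)}.$$

### Previous results

Berestycki, Berestycki and Limic [3] proved Theorem 1 in probability under (G) and almost surely under (RV), and they proved Theorem 2. This extended results of Berestycki, Berestycki and Schweinsberg [4, 5] on Beta-coalescents. The proof in [3] uses the main theorems of [2] on the speed of coming down from infinity, a theorem of [5] on hitting probabilities, and an analysis of the age of a random mutation. It first assumes that Λ vanishes near 1, and then removes this assumption by a coupling.

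There are two other routes to parts of Theorem 1. Neither proves almost sure convergence.

- Limic [12] gave a more compact proof of convergence in probability, valid for regular Ξ-coalescents. It relies on earlier estimates comparing the number of lineages with the solution of a differential equation.
- Diehl and Kersting [6] proved $L^1$ convergence of the tree length and of $S_n$ for all coalescents without dust. They stop the embedded jump chain at a suitable level, exclude large jumps, and approximate by Riemann sums.

For the Bolthausen–Sznitman coalescent, which has no dust but fails (G), the asymptotics of $A_n$ are due to Basdevant and Goldschmidt [1].

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It uses nothing about coalescents beyond their definition. It needs no approximation of the trajectory, no localisation and no separate treatment of large mergers.

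Let $\mu(b)$ be the mean rate at which $b$ lineages decrease in number, and put
$$f(n)=\sum_{b=2}^n\frac b{\mu(b)},\qquad R(n)=\sum_{b=2}^n\frac{f(b)}{\mu(b)},\qquad r_n=\frac{R(n)}{f(n)}. \tag{1}$$
We show that $X_n/f(n)$ differs from θ by more than ε with probability $O(r_n)$. Along a sequence on which $f$ grows geometrically, $\sum r_n$ is at most a constant times $\sum_b1/\mu(b)$. This is finite under (G), and the theorem follows.

To my knowledge, two conclusions are also new: almost sure convergence under (G) alone, and $L^1$ convergence of $A_n$ for every coalescent without dust. The latter was conjectured in [3].

Several ingredients are borrowed. Lemma 1 is the argument by which Schweinsberg [15] bounded the absorption time, and its use to bound the mean tree length is noted in a remark in [3]. The monotonicity properties (4) appear in [6]. Blocked mutations come from [3]. Section 3 reproves a classical occupancy result of Karlin [10] and Gnedin, Hansen and Pitman [9], whose application here follows [3].

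The remaining theorem of [3], on the age of a random mutation, is no longer needed. The appendix derives it from the same estimates and removes its assumption on the support of Λ.

## 2. Proof of Theorem 1

### 2.1. The number of lineages

Fix $n\ge2$. Let $N_t$ be the number of ancestors of $1,\dots,n$ at time $t$, and let τ be the time at which $N$ is absorbed at 1. For $1\le j\le b-1$, this chain jumps from $b$ to $b-j$ at rate
$$q_{b,j}=\binom b{j+1}\int x^{j-1}(1-x)^{b-j-1}\Lambda(dx).$$
The binomial theorem gives
$$\sum_j\Big(\frac j{b-1}\Big)^2q_{b,j}\le\sum_j\frac{j(j+1)}{b(b-1)}\,q_{b,j}=\lambda. \tag{2}$$
The binomial theorem and Taylor's formula give two expressions for $\mu(b)=\sum_jj\,q_{b,j}$:
$$\mu(b)=\int\frac{(1-x)^b-1+bx}{x^2}\,\Lambda(dx)=b(b-1)\int\!\!\int_0^1(1-s)(1-sx)^{b-2}\,ds\,\Lambda(dx). \tag{3}$$
By the first, μ is convex with $\mu(1)=0$, so $\mu(b)/(b-1)$ is nondecreasing. By the second, $\mu(b)/(b(b-1))$ is nonincreasing. Writing $h(b)=b/\mu(b)$ for $b\ge2$, we conclude that
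$$h(b)\text{ is nonincreasing},\qquad (b-1)h(b)\text{ is nondecreasing}. \tag{4}$$

Define $f,R,r_n$ by (1), with $f(1)=R(1)=0$. By (4), $f$ has bounded increments and tends to infinity. Also, the average $f(b)/(b-1)$ of $h(2),\dots,h(b)$ is nonincreasing. Hence $f(b)/\mu(b)$ is nonincreasing.

For a function $u$ with $u(1)=0$, put
$$Gu(b)=\sum_jq_{b,j}\big(u(b)-u(b-j)\big).$$
Dynkin's formula says that
$$Z^u_t=u(N_t)-u(n)+\int_0^{t\wedge\tau}Gu(N_s)\,ds$$
is a centred martingale, with
$$\mathbb E\big[(Z^u_t)^2\big]=\mathbb E\int_0^{t\wedge\tau}\sum_jq_{N_s,j}\big(u(N_s)-u(N_s-j)\big)^2\,ds. \tag{5}$$
The state space is finite and $\mathbb E\tau<\infty$, so $Z^u$ is bounded in $L^2$ and we may take $t=\infty$. In particular,
$$\mathbb E\int_0^\tau Gu(N_t)\,dt=u(n). \tag{6}$$

**Lemma 1.** *If $\varphi\ge0$ and $\varphi/\mu$ is nonincreasing on $\{2,3,\dots\}$, then*
$$\mathbb E\int_0^\tau\varphi(N_t)\,dt\le\sum_{b=2}^n\frac{\varphi(b)}{\mu(b)}.$$

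*Proof.* Call the right side $u(n)$. Then $u(b)-u(b-j)\ge j\varphi(b)/\mu(b)$, so $Gu\ge\varphi$. Apply (6). ∎

We need three integrals, of which the first is the length of $T_n$:
$$L_n=\int_0^\tau N_t\,dt,\qquad V_n=\int_0^\tau f(N_t)\,dt,\qquad W_n=\int_0^\tau tN_t\,dt.$$
Lemma 1, with $\varphi(b)=b$ and with $\varphi=f$, gives
$$\ell(n):=\mathbb EL_n\le f(n),\qquad \mathbb EV_n\le R(n). \tag{7}$$
Since $W_n=\int_0^\tau\big(\int_s^\tau N_t\,dt\big)ds$, the Markov property at time $s$ then gives
$$\mathbb EW_n=\mathbb E\int_0^\tau\ell(N_s)\,ds\le\mathbb EV_n\le R(n). \tag{8}$$

### 2.2. The length of the tree

**Lemma 2.** *We have $|L_n-f(n)|\le|Z^f_\infty|+\lambda V_n$ and $\mathbb E[(Z^f_\infty)^2]\le\lambda f(n)R(n)$.*

*Proof.* Fix $1\le j\le b-1$, and put $\rho=j/(b-1)$ and $\Delta=f(b)-f(b-j)$. Then Δ is the sum of the $j$ smallest of the $b-1$ terms of $f(b)$, so
$$jh(b)\le\Delta\le\rho f(b).$$
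By (4), each of these $j$ terms $h(i)$ satisfies $h(b)\ge\frac{i-1}{b-1}h(i)\ge(1-\rho)h(i)$. Summing over $i$ gives $jh(b)\ge(1-\rho)\Delta$. Therefore
$$0\le\Delta-jh(b)\le\rho\Delta\le\rho^2f(b),\qquad \Delta^2\le\rho^2f(b)^2.$$
Multiply by $q_{b,j}$ and sum over $j$. By (2) and the identity $\mu(b)h(b)=b$,
$$0\le Gf(b)-b\le\lambda f(b),\qquad\sum_jq_{b,j}\big(f(b)-f(b-j)\big)^2\le\lambda f(b)^2. \tag{9}$$
Since $Z_\infty^f=\int_0^\tau Gf(N_t)\,dt-f(n)$, the first bound in (9) proves the first claim. The second bound and (5) give $\mathbb E[(Z^f_\infty)^2]\le\lambda f(n)\,\mathbb EV_n\le\lambda f(n)R(n)$. ∎

### 2.3. Sites and alleles

Given the tree, $S_n$ is Poisson with mean $\theta L_n$. Hence
$$\mathbb E\big[(S_n-\theta L_n)^2\big]=\theta\,\mathbb EL_n\le\theta f(n). \tag{10}$$

Let $\bar M_{k,n}=\sum_{i\ge k}M_{i,n}$ and $\bar F_{k,n}=\sum_{i\ge k}F_{i,n}$, so that $\bar M_{1,n}=S_n$ and $\bar F_{1,n}=A_n$. Theorem 1 uses only the case $k=1$ of the next lemma.

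**Lemma 3.** *For each $k\ge1$ there are random variables $D_{k,n}\ge0$, nondecreasing in $n$, such that*
$$|\bar M_{k,n}-\bar F_{k,n}|\le1+D_{k,n},\qquad \mathbb ED_{k,n}\le k\theta^2R(n).$$

*Proof.* From a mutation, draw the paths in $T$ down to its $k$ descendants with the smallest labels, or to all its descendants if there are fewer than $k$. Call the mutation *blocked* if these paths carry another mutation. Let $D_{k,n}$ be the number of blocked mutations on $T_n$. It is nondecreasing in $n$.

Every allele in the sample, with at most one exception, is identified by its most recent mutation on $T_n$. Thus $\bar F_{k,n}\le\bar M_{k,n}+1$. Conversely, an unblocked mutation with at least $k$ carriers in the sample is the most recent mutation of its first $k$ carriers. Thus $\bar F_{k,n}\ge\bar M_{k,n}-D_{k,n}$.

The paths from a point at time $t$ have total length at most $kt$. Given the tree, they carry a mutation with probability at most $\theta kt$. The first-moment (Mecke) formula for Poisson processes and (8) give
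$$\mathbb ED_{k,n}\le\mathbb E\int_0^\tau\theta kt\cdot\theta N_t\,dt\le k\theta^2R(n).\qquad∎$$

### 2.4. Borel–Cantelli

**Lemma 4.** *Suppose $\sum_{b\ge2}1/\mu(b)<\infty$. Let $Y_n\ge0$ be random variables that are nondecreasing in $n$, and let $y\ge0$. If*
$$\mathbb P\big(|Y_n/f(n)-y|>\varepsilon\big)=O(r_n)\quad\text{for every }\varepsilon>0,$$
*then $Y_n/f(n)\to y$ almost surely.*

*Proof.* Fix $a>1$. Let $n_0=2$, and let $n_{i+1}$ be the least $n$ with $f(n)\ge af(n_i)$. Since $f$ is unbounded and has bounded increments, $f(n_{i+1})/f(n_i)\to a$. Summing a geometric series,
$$\sum_ir_{n_i}=\sum_{b\ge2}\frac1{\mu(b)}\sum_{i:\,n_i\ge b}\frac{f(b)}{f(n_i)}\le\frac a{a-1}\sum_{b\ge2}\frac1{\mu(b)}<\infty.$$
Hence $Y_{n_i}/f(n_i)\to y$ almost surely. For $n_i\le n\le n_{i+1}$,
$$\frac{Y_{n_i}}{f(n_{i+1})}\le\frac{Y_n}{f(n)}\le\frac{Y_{n_{i+1}}}{f(n_i)}.$$
So, almost surely, all limit points of $Y_n/f(n)$ lie in $[y/a,\,ya]$. Let $a\downarrow1$ along a sequence. ∎

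### 2.5. Conclusion

*Normalisation.* Since ψ is convex and $\psi(0)=0$, the ratio $\psi(q)/q$ is nondecreasing. Under (G) it must tend to infinity. Next,
$$0\le e^{-bx}-(1-x)^b\le b(e^{-x}-1+x)\le bx^2/2,$$
so (3) gives $0\le\psi(b)-\mu(b)\le\lambda b/2$. Thus $\psi(q)/q\to\infty$ implies $\mu(b)\sim\psi(b)$. Comparing sums with integrals of monotone functions, we get
$$f(n)\sim\int_1^n\frac{q\,dq}{\psi(q)},\qquad\text{and, under (G),}\quad\sum_{b\ge2}\frac1{\mu(b)}<\infty.$$

*Almost sure convergence.* Assume (G). By Lemma 2,
$$|S_n-\theta f(n)|\le|S_n-\theta L_n|+\theta|Z^f_\infty|+\theta\lambda V_n. \tag{11}$$
The first two terms have second moments $O(f(n)R(n))$, by (10), Lemma 2 and $R(n)\ge R(2)>0$. The third term has mean $O(R(n))$, and so does $D_{k,n}$. By the inequalities of Chebyshev and Markov, each of these four variables exceeds $\varepsilon f(n)$ with probability $O(r_n)$. Lemma 4 gives
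$$S_n/f(n)\to\theta,\qquad D_{k,n}/f(n)\to0\qquad\text{almost surely}. \tag{12}$$
By Lemma 3, $A_n/f(n)\to\theta$ almost surely as well.

*Convergence in $L^1$.* Assume only that $\psi(q)/q\to\infty$. Then $h(b)\to0$, so $f(b)/b\to0$, and therefore
$$R(n)=\sum_{b=2}^nh(b)\frac{f(b)}b=o(f(n)).$$
That is, $r_n\to0$. Taking expectations in (11) and Lemma 3 gives $\mathbb E|X_n/f(n)-\theta|=O(\sqrt{r_n})\to0$.

*The case (RV).* For any $\delta>0$, the interval $[\delta,1]$ contributes $O(q)$ to $\psi(q)$. The substitution $y=qx$ therefore gives
$$\psi(q)\sim Aq^\alpha\int_0^\infty\frac{e^{-y}-1+y}{y^{1+\alpha}}\,dy=\frac{A\,\Gamma(2-\alpha)}{\alpha(\alpha-1)}\,q^\alpha.$$
So (G) holds and $f(n)\sim Bn^{2-\alpha}$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

We use two classical theorems.

- **Kingman's paintbox theorem** [11]. Given its ranked block frequencies $(p_j)$, an exchangeable partition of $\mathbb N$ has the following law. Each individual independently joins box $j$ with probability $p_j$, and remains a singleton with probability $1-\sum_jp_j$.
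- **Karamata's Tauberian theorem** [7, §XIII.5]. Let $w\ge0$ be monotone on $(0,\infty)$, and let $C,\beta>0$. If $\int_0^\infty e^{-sy}w(y)\,dy\sim Cs^{-\beta}$ as $s\to\infty$, then $w(y)\sim Cy^{\beta-1}/\Gamma(\beta)$ as $y\downarrow0$. Since the integral is monotone in $s$, integer values of $s$ suffice.

By Lemma 3 and (12), $M_{k,n}-F_{k,n}=o(n^\gamma)$ almost surely. So we need only treat alleles.

The partition of $\mathbb N$ into alleles is exchangeable. For the rest of this section, condition on its frequencies $P_j=p_j$. For almost every $(p_j)$, Theorem 1 gives $A_n\sim\theta Bn^\gamma$ almost surely. In particular $A_n=o(n)$, so $\sum_jp_j=1$.

Thus $\bar F_{k,n}$ counts the boxes that receive at least $k$ of the first $n$ individuals. These events are pairwise negatively correlated, because the conditional law of the count in one box decreases stochastically with the count in another. Hence
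$$\operatorname{Var}\bar F_{k,n}\le\mathbb E\bar F_{k,n}. \tag{13}$$
Since $\mathbb EA_n\to\infty$, the case $k=1$ shows that $A_n/\mathbb EA_n\to1$ in probability. So $\mathbb EA_n\sim\theta Bn^\gamma$.

Let $\nu(x)=\#\{j:p_j\ge x\}$. Then
$$\mathbb EA_n=\sum_j\big(1-(1-p_j)^n\big)=n\int_0^\infty e^{-ny}\,\nu(1-e^{-y})\,dy.$$
Karamata's theorem gives $\nu(x)\sim Kx^{-\gamma}$ as $x\downarrow0$, where $K=\theta B/\Gamma(1-\gamma)$. Inverting, $p_j\sim(K/j)^{1/\gamma}$. This is the second assertion.

Let $U$ be the $k$th smallest of $n$ independent uniform variables on $[0,1]$. Box $j$ receives at least $k$ individuals with probability $\mathbb P(U\le p_j)$, so $\mathbb E\bar F_{k,n}=\mathbb E\nu(U)$. Since $U$ has the Beta$(k,n-k+1)$ law,
$$\mathbb EU^{-\gamma}=\frac{\Gamma(k-\gamma)\,\Gamma(n+1)}{\Gamma(k)\,\Gamma(n+1-\gamma)}\sim\frac{\Gamma(k-\gamma)}{\Gamma(k)}\,n^\gamma.$$
For each $\varepsilon>0$ there is a constant $C_\varepsilon$ with $|\nu(x)-Kx^{-\gamma}|\le\varepsilon x^{-\gamma}+C_\varepsilon$ on $(0,1]$. Consequently
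$$\mathbb E\bar F_{k,n}\sim K\,\frac{\Gamma(k-\gamma)}{\Gamma(k)}\,n^\gamma.$$

By (13), $\bar F_{k,n}$ differs from its mean by more than $\varepsilon f(n)$ with probability $O(1/f(n))=O(r_n)$. It is nondecreasing in $n$, so Lemma 4 gives $\bar F_{k,n}\sim\mathbb E\bar F_{k,n}$ almost surely. Finally,
$$\frac{F_{k,n}}{n^\gamma}=\frac{\bar F_{k,n}-\bar F_{k+1,n}}{n^\gamma}\longrightarrow K\,\frac{\gamma\,\Gamma(k-\gamma)}{k!},$$
which is the first assertion. ∎

## Appendix. The age of a random mutation

Nothing above depends on this appendix. Let $H_n$ be the age of a uniformly chosen mutation on $T_n$, with $H_n=0$ if there is none. The following theorem is proved in [3], where part (b) carries the extra assumption that Λ vanishes near 1.

**Theorem 3.** *Assume (RV), and put $c=\alpha/(A\Gamma(2-\alpha))$.*

*(a) For $s\ge0$, $\ \mathbb P(n^{\alpha-1}H_n>s)\to(1+s/c)^{-(2-\alpha)/(\alpha-1)}$.*

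*(b) $\mathbb EH_n$ is asymptotic to a positive constant times $n^{1-\alpha}$, $n^{-1/2}\log n$ or $n^{\alpha-2}$, according as $\alpha<3/2$, $\alpha=3/2$ or $\alpha>3/2$.*

*Proof.* By Lemma 2 and (7), $L_n/f(n)\to1$ in $L^1$. Hence $Q_n:=(1-e^{-\theta L_n})f(n)/L_n\to1$ in probability. Given the tree and that there is a mutation, the chosen one is uniform on $T_n$. So
$$\mathbb P(H_n>t\mid T_n)=\frac{Q_n}{f(n)}\int_{t\wedge\tau}^\tau N_s\,ds,\qquad\mathbb EH_n=\frac{\mathbb E[Q_nW_n]}{f(n)}. \tag{14}$$

**(a)** By (9), Doob's inequality and $r_n\to0$,
$$\sup_t\Big|f(N_t)-f(n)+\int_0^{t\wedge\tau}N_s\,ds\Big|\le\sup_t|Z_t^f|+\lambda V_n=o_{\mathbb P}(f(n)). \tag{15}$$
Put $y_n(s)=f(N_{sn^{1-\alpha}})/f(n)$. Since $f(n)\sim Bn^\gamma$, we have $(b/n)\mathbf 1_{b>1}=(f(b)/f(n))^{1/\gamma}+o(1)$ uniformly in $1\le b\le n$. So (15) gives, uniformly for bounded $s$,
$$y_n(s)=1-\frac1B\int_0^sy_n(v)^{1/\gamma}\,dv+o_{\mathbb P}(1).$$
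The map $y\mapsto y^{1/\gamma}$ is Lipschitz on $[0,1]$. By Gronwall's lemma, $y_n(s)$ converges in probability to the solution of the exact equation, which is $(1+s/c)^{-\gamma/(1-\gamma)}$. By (14) and (15), $\mathbb P(H_n>sn^{1-\alpha}\mid T_n)=y_n(s)+o_{\mathbb P}(1)$. Bounded convergence proves (a).

**(b)** Put $u(n)=\sum_{b=2}^n(b-1)^{2-2\alpha}$, so that $R(n)=O(u(n))$. We prove three facts:

1. $\mathbb EW_n\sim Cu(n)$ for some $C>0$.
2. $\|W_n\|_p=O(u(n))$ for every $p\ge2$.
3. $Q_n$ is bounded in $L^{1/\gamma}$.

By fact 3, $Q_n\to1$ in $L^{p/(p-1)}$ for large $p$. Hölder's inequality and (14) then give $\mathbb EH_n\sim Cu(n)/f(n)$, which is (b).

*Fact 1.* If $\alpha>3/2$, then $u(n)$ and $\mathbb EW_n\le R(n)$ are nondecreasing and bounded, so both have positive finite limits. If $\alpha\le3/2$, the summand of $u$ has both properties (4). The proof of (9) then gives
$$Gu(b)=(b-1)^{2-2\alpha}\mu(b)+O(u(b)),$$
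which is asymptotic to a positive multiple of $b^\gamma$. Since $\ell(b)\sim Bb^\gamma$, we have $\ell(b)\sim C\,Gu(b)$ for some $C>0$. Thus $|\ell-C\,Gu|\le\varepsilon Gu+C_\varepsilon$ for each $\varepsilon>0$. By (6) and (8),
$$|\mathbb EW_n-Cu(n)|\le\varepsilon u(n)+C_\varepsilon\mathbb E\tau.$$
Here $u(n)\to\infty$, while $\mathbb E\tau$ is bounded by Lemma 1 with $\varphi=1$.

*Fact 2.* We use Garsia's argument [8]. Let $I_t$ be the integral over $[0,t]$ of a nonnegative adapted process, with $I_\infty\in L^p$. Suppose that $\mathbb E[I_\infty-I_t\mid\mathcal F_t]\le\xi_t$, where $(\mathcal F_t)$ is the filtration of $N$ and ξ is nondecreasing. Then
$$\mathbb EI_\infty^p=p(p-1)\,\mathbb E\int_0^\infty(I_\infty-I_t)I_t^{p-2}\,dI_t\le p\,\mathbb E\big[\xi_\infty I_\infty^{p-1}\big],$$
so $\|I_\infty\|_p\le p\|\xi_\infty\|_p$ by Hölder's inequality.

Both $V_n$ and $W_n$ have all moments, because τ does. Take first $I_t=\int_0^tf(N_s)\,ds$ and $\xi_t=R(n)$. This gives $\|V_n\|_p\le pR(n)$. Next take $I_t=\int_0^{t\wedge\tau}sN_s\,ds$. By (7), (8) and the monotonicity of $N$,
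$$\mathbb E[I_\infty-I_t\mid\mathcal F_t]\le tf(N_t)+R(n)\le\int_0^tf(N_s)\,ds+R(n).$$
Hence $\|W_n\|_p\le p(p+1)R(n)$.

*Fact 3.* Apply (5) to the function $b\mapsto b-1$. By (2), the variable $N_t-n+\int_0^t\mu(N_s)\,ds$ has second moment at most $\lambda n^2t$. If $t\le h(n)/4$, the integral is at most $n/4$, and Chebyshev's inequality gives
$$\mathbb P(L_n<nt/2)\le\mathbb P(N_t\le n/2)\le16\lambda t.$$
Take $t=2f(n)/(ny)$. Since $f(n)=O(nh(n))$ under (RV), there is a constant $y_0$ such that
$$\mathbb P(Q_n>y)\le\frac{32\lambda f(n)}{ny}\qquad(y\ge y_0).$$
Also $Q_n\le\theta f(n)$. Integrating the tail gives $\mathbb EQ_n^{1/\gamma}=O\big(1+f(n)^{1/\gamma}/n\big)=O(1)$. ∎
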